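\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem*{ThA}{Theorem (A)}
\newtheorem*{ThB}{Theorem (B)}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\theoremstyle{definition}
\newtheorem{Par}[Lem]{}
\numberwithin{equation}{section}
\newcommand\ger\mathfrak
\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\OO{\mathcal O}
\newcommand\bV{\mathbf V}
\newcommand\bW{\mathbf W}
\newcommand\up{{\wedge}}
\newcommand\dn{{\vee}}
\newcommand\oo{{\circ}}
\newcommand\xx{{\times}}
\newcommand\hf{\tfrac12}
\DeclareMathOperator\str{str}
\DeclareMathOperator\sdim{sdim}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ber{Ber}

\title{The Cartan--Helgason theorem\\ for classical symmetric superpairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(G,K)$ be a symmetric superpair of even type from one of the general linear or orthosymplectic series. We determine all simple finite-dimensional $G$-modules with a $K$-fixed vector, and hence the socle of $\C[G/K]$. The answer is a pattern avoidance condition on a weight diagram. It holds in every rank and for every degree of atypicality.

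This settles, for these series, a problem posed by Alldridge--Schmittner and by Sherman. It also shows that Sherman's conjectural answer in terms of simple restricted roots is false.
\end{abstract}

\section{Introduction}

Harmonic analysis on a compact symmetric space starts from the list of irreducible representations that occur in its functions. That list is the Cartan--Helgason theorem. Alldridge, Hilgert and Zirnbauer \cite{AHZ} proposed to develop harmonic analysis on the symmetric superspaces of random matrix theory \cite{Z}, and began with Chevalley's restriction theorem. The invariant differential operators are now understood \cite{Al,RSS,RSSS}. The irreducible spherical representations have remained unknown. The difficulty is that the module $V(\lambda)$ generated by a highest weight function on $G/K$ need not be simple, so a list of highest weight functions does not answer the question.

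We consider the following pairs of complex supergroups, with natural module $V$. In each case $K$ is the full fixed-point group of an involution $\theta$.
\begin{itemize}
\item[I.] $G=GL(V)$, $K=OSp(V)$, and $\dim V=m|2n$.
\item[II.] $G=GL(V)$, $K=GL(V_1)\times GL(V_2)$, and $V=V_1\oplus V_2$.
\item[III.] $G=SOSp(V)$, $K=S(OSp(V_1)\times OSp(V_2))$, and $V=V_1\perp V_2$.
\item[IV.] $G=SOSp(V)$, $K=GL(V_+)$, and $V=V_+\oplus V_-$ with $V_\pm$ Lagrangian of dimension $n|m$. Here the \emph{even} part of $V$ is taken to be symplectic.
\end{itemize}
In II and III we write $\dim V_1=r|s$ and assume $\dim V_1\le\dim V_2$ in both parities. Up to exchanging $V_1$ and $V_2$, this is the even type condition of \cite{AHZ}. In IV we put $r|s=n|2\lfloor m/2\rfloor$. Together with the pairs of group type, whose simple spherical modules are the $L\boxtimes L^*$, these pairs give all ten series of \cite{Z}. Set
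\[
\delta=\sdim V,\qquad \kappa=\hf(\sdim V_2-\sdim V_1)\quad\text{(cases II, III)}.
\]

In cases II--IV, a partition $\lambda$ is \emph{admissible} if $\lambda_{r+1}\le s$ and, in III and IV, all its rows are even. In case I, a pair $\lambda=(\lambda^+,\lambda^-)$ of partitions with even rows is admissible if $\lambda^+$ has at most $m$ rows and $\lambda^-$ has at most $2n$ columns. An admissible $\lambda$ determines a simple module $L(\lambda)$; see 2.1.

Let $\rho=\frac{\delta+1}2$ in I and II, $\rho=\frac\delta2$ in III, and $\rho=\frac\delta2+1$ in IV. Put
\[
\PP=\mathbb Z+\rho,\qquad S(\lambda)=\{\lambda_i-i+\rho\mid i\ge1\}\subset\PP .
\]
Let $S^\pm=S(\lambda^\pm)$ in case I, and $S^\pm=S(\lambda)$ otherwise. The \emph{diagram} of $\lambda$ carries $\xx$, $\dn$, $\up$ or $\oo$ at $p\in\PP$ according as both, only the first, only the second, or neither of the statements $p\in S^+$, $-p\in S^-$ hold. In II--IV only positions $p\ge0$ are drawn.

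In case III, list the positions of the symbols $\dn,\up$ in increasing order, preceded by $0$ if $0$ carries $\oo$, and pair them off consecutively. A pair $p<q$ spans a \emph{chain} $[p,q]$. For such a chain let
\[
C=\{q-1,q-3,\dotsc\}\cap[p,q],\quad\text{enlarged by $[0,p]$ if $p$ carries $\dn$.}
\]
A \emph{critical segment} of the diagram is
\begin{itemize}
\item in I and IV, a segment $\up\oo\cdots\oo\dn$ with an odd number of symbols $\oo$;
\item in II, a symbol $\dn$ at a position $q<|\kappa|$;
\item in III, a chain $[p,q]$ with $\dn$ at $q$ and $|\kappa|\notin C$.
\end{itemize}
A simple module is \emph{spherical} if it has a non-zero $K$-fixed vector.

\begin{ThA}
Let $\lambda$ be admissible. Then $L(\lambda)$ is spherical if and only if the diagram of $\lambda$ has no critical segment. Every simple spherical $G$-module is of this form, up to a power of $\Ber^2$ in case I and up to the outer automorphism in case III.
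\end{ThA}

Sufficiency is deduced from a statement about submodules. To \emph{flip} a segment is to exchange $\dn$ and $\up$ in it.

\begin{ThB}
Fix $\lambda$, $\delta$ and $\kappa$. In cases II--IV let $r$ be sufficiently large; in case I twist $\lambda$ by a sufficiently high power of $\Ber^2$. Then every simple submodule of $V(\lambda)$ is an $L(\mu)$, where $\mu$ arises from $\lambda$ by flipping a set of critical segments.
\end{ThB}

We now describe earlier work. Alldridge and Schmittner \cite{AS} showed that the highest weight vector of a spherical module is fixed by the centraliser of the Cartan subspace. Using the $c$-function, they proved a converse for weights that are high enough. Sergeev and Veselov \cite{SV} studied case I under a typicality hypothesis. Sherman \cite{Sh} determined the highest weights of functions on $G/K$. He asked for the simple spherical modules (Question~C) and conjectured a criterion in terms of simple restricted roots, known for superspheres and for generic weights. In section 4.2 we show that this criterion fails in rank two.

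Our tools have several sources. Weight diagrams and their use with translation functors come from \cite{BS,CD,ES}. Relation \eqref{hecke} is the defining relation of the degenerate affine Hecke algebra of type $B_1$; compare \cite{EFM}. The one deep result we quote is the semisimplicity of the Duflo--Serganova functor \cite{HW,GH}.

Section 2 sets up translation functors and their effect on diagrams. Section 3.1 shows that a critical segment obstructs sphericity. Theorem (B) is proved in section 3.2, and the proof of Theorem (A) is completed in section 3.3. Section 4 contains examples and states the limits of the result.

\section{Some basic facts and definitions}

Modules are locally finite $G$-modules, taken up to parity. We write $\OO=\C[G/K]$, and $o$ for the base point.

\subsection{Highest weight modules}

\begin{Par}
In III and IV put $\bV=V$. A \emph{label} is a partition, and a \emph{frame} is an isotropic subspace $\bW=W\subset V$; put $U=W^\perp/W$. In I and II put $\bV=V\oplus V^*$. A label is a pair of partitions, and a frame is a decomposition $V=W\oplus U\oplus W'$; put $\bW=W\oplus W'^*$. In case II an admissible $\lambda$ stands for the label $(\lambda,\lambda)$.

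Let $S_\lambda\bW$ be the Schur module $S_\lambda W$, or $S_{\lambda^+}W\otimes S_{\lambda^-}W'^*$. If $\dim W=k|l$, then $S_\lambda W\ne0$ if and only if $\lambda$ omits the \emph{corner box} $(k+1,l+1)$. We say that $\lambda$ \emph{fits} the frame if $S_\lambda\bW\neq0$.

A frame defines a parabolic subalgebra. A module is \emph{of type $\lambda$} if it is generated by a copy of $S_\lambda\bW$ that is killed by the nilradical and by the Levi factor $\ger g(U)$. The tensors $S_\lambda\bW\subset\bV^{\otimes|\lambda|}$ generate such a module. Its simple quotient is $L(\lambda)$, and it does not change when the frame is enlarged.
\end{Par}

\begin{Par}
The involution $\theta$ is conjugation by an operator $J$ on $\bV$ with $J^2=1$. In II--IV, $J=\pm1$ on the two given summands, with $+1$ on $V_1$ or $V_+$. In I, $J$ is the isomorphism $V\cong V^*$ together with its inverse. The function $\Lambda(gK)=gJg^{-1}$ is a $G$-endomorphism of $\bV\otimes\OO$.

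The \emph{Iwasawa frame} is $W=V_{\bar0}$, $W'=V_{\bar1}$ in case I. In the other cases $\dim W=r|s$ and $V=W\oplus U\oplus JW$ with $JU=U$. We refine it to a Borel subgroup $B$ with $\ger g=\ger k+\ger b$, taking the even basis vectors of $W$ first.

The polynomials in the entries of $\Lambda$ on $\bW$ form the algebra $S(S^2W)\otimes S(S^2W'^*)$ in I, $S(W\otimes W'^*)$ in II, and $S(S^2W)$ in III and IV. This is the multiplicity-free sum of the $S_\lambda\bW$ with $\lambda$ admissible. Let $V(\lambda)\subset\OO$ be the submodule generated by $S_\lambda\bW$. It is of type $\lambda$, also for every larger frame.
\end{Par}

\begin{Lem}\label{basic}
Let $\lambda$ be admissible. Every non-zero image in $\OO$ of a module of type $\lambda$ equals $V(\lambda)$. The module $L(\lambda)$ is spherical if and only if $V(\lambda)$ is simple. Up to the twists in Theorem (A), every simple spherical module is an $L(\lambda)$ with $\lambda$ admissible.
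\end{Lem}

\begin{proof}
This is essentially contained in \cite{AS,Sh}. Since $\ger g=\ger k+\ger b$, a $B$-eigenfunction is determined by its weight and its value at $o$, and its weight is trivial on $B\cap K$. This gives the first claim. For a simple $L\subset\OO$ the modules $L^*$ and $L^\theta$ have the same extreme weight, so they are isomorphic. Hence a simple module is spherical if and only if it embeds in $\OO$, and the second claim follows.

In III and IV, every simple module is an $L(\lambda)$ for a maximal frame, or its twist by the outer automorphism \cite[Chapter~2]{CW}. The highest weight of $L(\lambda)$ is trivial on $B\cap K$ exactly when $\lambda$ is admissible. In III the twist is induced by a reflection normalising $K$. In IV a properly twisted highest weight is non-trivial on $B\cap K$.

In I, a dominant weight trivial on $B\cap K$ becomes admissible after a twist by $\Ber^{2k}$, $k\gg0$. In II such a weight is $(\nu,0,-\nu)$ in symmetric coordinates. Move the last even vector of $W$ past the odd ones by odd reflections, and likewise in $W'$. Dominance for the even roots, before and after, says that $\nu$ is the highest weight of some $S_\lambda W$.
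\end{proof}

\subsection{Translation functors}

\begin{Par}
An \emph{edge} is an element $c\in\PP+\hf$. The box $(i,j)$ has \emph{content} $j-i+\rho-\hf$. Adding a box of content $c$ moves an element of $S(\lambda)$ from $c-\hf$ to $c+\hf$. In I and II an edge also carries a sign, saying to which of $\lambda^\pm$ it refers; the default is $+$. Let $\bar c$ be $-c$, with the opposite sign in I and II.

A \emph{$c$-step} from a label adds a box of content $c$ or removes a box of content $\bar c$. Normalise the Casimir element $\mathcal C$ to act on modules of type $\lambda$ by twice the sum of the contents. On $\bV\otimes E$ put
\[
x=\hf(\mathcal C-1\otimes\mathcal C).
\]
Let $T_cE$ be the generalised $c$-eigenspace of $x$. In I and II it is taken in $V\otimes E$ or $V^*\otimes E$, according to the sign of $c$.

Under the self-adjunction of $\bV\otimes-$, the operator $x$ corresponds to $-x$. Hence the exact functors $T_c$ and $T_{\bar c}$ are biadjoint. They commute with contravariant duality, which fixes simple modules. A self-dual module of type $\lambda$ is simple.

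Let $e$ be the content of a corner box of the frame. The edge $c$ is \emph{safe} if $c\ne\bar e$ and, unless $U=0$, also $c\ne e$. If $c=e$, a step could leave the frame, but this will never happen below.
\end{Par}

\begin{Lem}\label{filt}
Let $H$ be of type $\lambda$ and let $c$ be safe. Then $T_cH$ has a filtration with one factor for each $c$-step $\lambda\to\lambda'$, and this factor is zero or of type $\lambda'$. A step that adds a box gives a non-zero submodule.
\end{Lem}

\begin{proof}
The module $\bV\otimes H$ is generated by $\bV\otimes S_\lambda\bW$. The filtration $\bW\subset\bW^\perp\subset\bV$ gives it three layers. They are generated by quotients of
\[
\bW\otimes S_\lambda\bW,\qquad(\bW^\perp/\bW)\otimes S_\lambda\bW,\qquad\bW^*\otimes S_\lambda\bW,
\]
which the nilradical kills. So $x$ is computed from the Casimir element of the Levi factor.

The first space is the sum of the $S_{\lambda+\square}\bW$. On the second, $x=e$. In the third, the traceless tensors form a submodule. The split Casimir element of $\ger{gl}(W)$ is a sum of contractions and vanishes on it, which gives $x=\bar e$. The quotient by the traceless tensors is polynomial, hence a multiplicity-free sum of modules $S_{\lambda-\square}\bW$.
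\end{proof}

A product $T$ of functors $T_c$ thus has a filtration on $H$ indexed by \emph{paths} of steps. If there is just one path, ending at $\lambda'$, then $TH$ is zero or of type $\lambda'$, and $TL(\lambda)$ is zero or $L(\lambda')$. In general, self-duality shows that every simple submodule of $TL(\lambda)$ belongs to the end point of a path.

\begin{Par}
From now on $a,b\in\{\dn,\up\}$, and $a'$ is the symbol opposite to $a$. For $c\ge1$, the $c$-steps change the two symbols next to $c$ as follows:
\[
a\oo\to\oo a,\qquad\xx a\to a\xx,\qquad aa'\to\oo\xx,\qquad\xx\oo\to\dn\up\text{ or }\up\dn .
\]
The $\bar c$-steps are their reverses. A step from $\dn\up$ adds a box, and a step from $\up\dn$ removes one. In I and II this rule holds for every edge, if the whole line is drawn.

In III and IV we write $|$ for the left boundary when $0\notin\PP$, and $[\xx]$ or $[\oo]$ for the symbol at $0$. The $0$-step is $|a\to|a'$. The $\hf$-steps are $[\xx]a\to[\oo]\xx$ and $[\xx]\oo\to[\oo]\dn$ or $[\oo]\up$. The $(-\hf)$-steps are their reverses.

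The \emph{core} of a diagram is the placement of its symbols $\xx$ and $\oo$.
\end{Par}

\begin{Lem}\label{rule}
\begin{enumerate}
\item[(i)] The central character of $L(\lambda)$ determines the core of $\lambda$.
\item[(ii)] Let $\lambda\to\lambda'$ be the only $c$-step from $\lambda$, with $c$ safe. Then $T_cL(\lambda)=L(\lambda')$, except that $T_cL(\lambda)=0$ for the steps from $\up\dn$, from $[\oo]\dn$ in case III, and from $[\xx]\dn$ in case IV.
\item[(iii)] Let $\lambda\ne\mu$, and suppose that $T$ has just one path from each, both ending at $\nu$. If $TL(\lambda)$ and $TL(\mu)$ are non-zero, then $L(\mu)$ is not a composition factor of any module of type $\lambda$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $N_c$ be the number of $c$-steps from $\lambda$. Put $R(u)=\prod_c(u-c)^{N_{\bar c}-N_c}$, where in I and II the edges have one fixed sign. The partial supertrace $z(u)=\str(u-x)^{-1}$, over $V$ or $V^*$, is a central series. On $L(\lambda)$ it satisfies
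\[
1+z(u)=R(u)\quad\text{(I, II)},\qquad uz(u)+u\mp\hf=(u\pm\hf)R(u),
\]
with the upper signs in III and the lower signs in IV. For Lie algebras these are the Perelomov--Popov formulas, in the form given by Nazarov \cite{Na}; see also \cite[\S7.1]{Mo}. They extend to our setting, because on $S_\lambda\bW\subset\bV^{\otimes|\lambda|}$ each coefficient of $z(u)$ acts by a Brauer algebra element depending polynomially on $\delta$.

Let $n_p=2,1,0$ according as $p$ carries $\xx$, $a$ or $\oo$. Then $N_c-N_{\bar c}=n_{c-1/2}-n_{c+1/2}$, and $n_p=1$ for large $p$. This proves (i).

In (ii) we may assume that the step removes a box. If $T_cL(\lambda)=0$, then $z$ has no pole at $c$. Suppose $T_cL(\lambda)=L(\lambda')$. Then the unit and counit
\[
L(\lambda)\to T_{\bar c}L(\lambda')\to L(\lambda)
\]
are non-zero. The part of $T_{\bar c}L(\lambda')$ of top degree for the frame is one copy of $S_\lambda\bW$, so their composite is non-zero. Up to sign, it is the residue of $z$ at $c$.

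So $T_cL(\lambda)\ne0$ if and only if $z$ has a pole at $c$. For $c\ne\bar c$ the formulas give exactly the stated exceptions. For $c=\bar c=0$ the residue is $\hf(1+R(0))=1$, since the total number of steps from a partition is odd.

For (iii), let $H$ be of type $\lambda$. Then $TH$ is of type $\nu$ and contains $L(\nu)$ only once.
\end{proof}

\subsection{Chains and moves}

\begin{Par}\label{chains}
Let $\lambda$ be admissible in case I, III or IV. Its rows are even, so the elements of $\PP\setminus S^\pm$, the \emph{holes}, come in adjacent pairs. Link the two holes of each pair, and the two holes that make up a symbol $\oo$. Following the links, we see that the diagram is a concatenation of
\begin{itemize}
\item symbols $\xx$, loops $\oo\oo$, and possibly a single $\oo$ at $\hf$ in case III;
\item \emph{ordinary chains} $a\oo^kb$, where $a=b$ if and only if $k$ is even;
\item one \emph{special chain} $[\oo]\oo^{q-1}a$, if $0$ carries $\oo$ in III or IV.
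\end{itemize}
These are the chains of the introduction, and their positions depend only on the core. Between chains, runs of $\oo$ have even length. So the critical segments in I and IV are the ordinary chains with left end $\up$ and right end $\dn$. In case II, each $\dn$ and each $\up$ counts as a chain.
\end{Par}

\begin{Par}
In I, III and IV, the \emph{move} with centre $z$ is $\Theta_z=T_{z+1/2}T_{z-1/2}$. It can add a horizontal domino \emph{centred at $z$}, that is, with contents $z\mp\hf$, or remove one centred at $\bar z$. We use the following moves. Each has just one path.
\[
\begin{array}{llll}
\text{(M1)}&a\oo\oo\leftrightarrow\oo\oo a&\text{(M5)}&|aa\to|\oo\xx\quad(\Theta_{1/2})\\
\text{(M2)}&\xx aa\leftrightarrow aa\xx&\text{(M6)}&|\oo aa\to|a'\oo a\quad(\Theta_{-1/2})\\
\text{(M3)}&a\oo a'\to\oo\oo\xx&\text{(M7)}&[\xx]aa\to[\oo]a\xx\quad(\Theta_1)\\
\text{(M4)}&\dn\up\up\to\oo\up\xx&\text{(M8)}&[\oo]\oo a\to[\xx]\oo\oo\quad(\Theta_{-1})\\
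&&\text{(M9)}&[\oo]abb\to[\oo]\oo b\xx\quad(\Theta_2\Theta_0)
\end{array}
\]
In (M1)--(M4) the centre is, up to sign, the middle position. By (M1), an ordinary chain shrinks to $aa$ or $a\oo a'$, and the special chain shrinks to $q\le2$. By (M1) and (M2), a chain $aa$ travels past loops and symbols $\xx$.

In case II, the move with centre $c$ is $\Theta_c=T_{c^-}T_{c^+}$. It performs a step on each half of the line. We use
\[
\begin{array}{llll}
\text{(N1)}&\xx a\to a\xx,\quad\oo a\to a\oo&\text{(N3)}&[\xx]a\to[\oo]\xx,\quad[\oo]a\to[\xx]\oo\\
\text{(N2)}&\dn\up\to\oo\xx&\text{(N4)}&|\up b\to|\oo\xx\quad(\Theta_1\Theta_0).
\end{array}
\]
In II and III, a move with centre $\pm\kappa$ is \emph{exceptional}.
\end{Par}

\begin{Lem}\label{intertw}
Let $\Theta=T_{c'}T_c$ be a move that is not exceptional. Let $E\subset\OO$ be a submodule with $T_cE\ne0$. Then $\Hom_G(\Theta E,\OO)\ne0$.
\end{Lem}

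\begin{proof}
Split the Casimir operator of $\bV$ as $\mathcal C_{\ger k}+\mathcal C_{\ger p}$. We have $x=\sum Y_i\otimes Y^i+\hf(\mathcal C_{\ger k}+\mathcal C_{\ger p})$ for dual bases of $\ger g$. At $o$, elements of $\ger k$ kill all functions. For $Y\in\ger p$ we have $YJ=-JY$ and $(Y\Lambda)(o)=-2YJ$. Hence $x\Lambda+\Lambda x=(\mathcal C_{\ger k}-\mathcal C_{\ger p})J$ at $o$.

The operator $\mathcal C_{\ger k}-\mathcal C_{\ger p}$ is $-1$ in I and IV, $-2\kappa J$ in II, and $-1-2\kappa J$ in III. Put $y=x$ in II and $y=x+\hf$ otherwise, and put $\kappa=0$ in I and IV. By equivariance,
\begin{equation}\label{hecke}
y\Lambda+\Lambda y=-2\kappa .
\end{equation}
Let $\tau=\Lambda$ in I and IV, and $\tau=\Lambda y+\kappa$ in II and III. Then $\tau y=-y\tau$, and $\tau^2$ equals $1$ or $\kappa^2-y^2$ respectively. So $\tau$ maps $T_cE$ injectively into $T_{\bar c'}\OO$. Now use adjunction.
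\end{proof}

\section{The Cartan--Helgason theorem}

\subsection{Critical segments are obstructions}

\begin{Par}\label{apply}
Suppose that $V(\lambda)$ is simple. Let $\Theta=T_{c'}T_c$ be a non-exceptional move with just one path $\lambda\to\lambda'$, and suppose $T_cL(\lambda)\ne0$. By Lemma \ref{intertw}, $\Theta L(\lambda)$ is non-zero and embeds in $\OO$. Therefore \emph{$V(\lambda')$ is simple}. If instead Lemma \ref{rule}(ii) gives $T_{c'}T_cL(\lambda)=0$, we have a contradiction. A non-exceptional move in II or III cannot add the corner box of the Iwasawa frame.

We check that the edges used in this section are safe.
\begin{itemize}
\item In I, all positions to the left of the corner edge carry $\dn$, so a critical segment lies to its right.
\item In IV only edges with $|c|\ge\frac32$ occur, whereas $e=\pm\hf$.
\item In II only edges with $|c|<|\kappa|$ occur, whereas $e=\kappa$.
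\item In III we have $e=\hf(\sdim U-1)$, and enlarging the frame changes $e$ by $\pm1$. So every edge is safe for some frame, except $c=0$ if $\dim U=1|0$, and $c=\hf$ if $\dim U$ is $0|0$ or $2|0$. These exceptions force $|\kappa|\le1$. The only one we meet is $\dim U=2|0$, in the next lemma.
\end{itemize}
\end{Par}

\begin{Lem}\label{origin}
In case II or III, let $\delta$ be even and $\kappa\ne0$. Let $\lambda^\vee$ and $\lambda^\wedge$ be admissible, with diagrams that differ only in their beginning: $|\dn$ and $|\up$ in II, $[\oo]\dn$ and $[\oo]\up$ in III.
\begin{enumerate}
\item[(i)] $V(\lambda^\vee)$ is not simple.
\item[(ii)] If $|\kappa|\ge2$ and $V(\lambda^\wedge)$ is simple, then $\Theta_0L(\lambda^\wedge)$ embeds in $\OO$.
\end{enumerate}
\end{Lem}

\begin{proof}
Write $\Theta_0=T_{\bar c}T_c$. Let $\lambda^\wedge\to\sigma$ be the $c$-step, which adds a box, and let $H\subset T_cV(\lambda^\wedge)$ be the corresponding submodule of type $\sigma$. Then $y=0$ on $H$, so $y\Lambda=-2\kappa$ on $H$ by \eqref{hecke}.

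Put $P=T_{\bar c}H$. Let $f_0,f\colon P\to\OO$ be adjoint to the inclusion of $H$ and to $\Lambda|_H$. Then
\begin{equation}\label{jordan}
f\circ(x+c)=2\kappa f_0\ne0,\qquad f_0(P)\subset V(\lambda^\wedge).
\end{equation}
By Lemma \ref{filt}, $P$ has a submodule $P^+$ of type $\lambda^\vee$, and $P/P^+$ is zero or of type $\lambda^\wedge$. This also holds in III when $\dim U=2|0$. Indeed, the middle layer then contributes nothing beyond $P^+$, as one sees by adjoining either isotropic line of $U$ to $W$.

The operator $x+c$ vanishes on $P^+$ and on $P/P^+$, so its image lies in $P^+$. By \eqref{jordan}, $f(P^+)=V(\lambda^\vee)$ contains the non-zero submodule $f_0(P)$ of $V(\lambda^\wedge)$. This proves (i).

In (ii), $H=L(\sigma)$ and $T_cL(\lambda^\vee)=0$. By adjunction, the socle of $P$ is one copy of $L(\lambda^\wedge)$. The submodule $(x+c)P$ is of type $\lambda^\wedge$ and contains the socle, so it equals the socle. By \eqref{jordan}, $f$ is non-zero on it. Hence $f$ is injective.
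\end{proof}

\begin{Lem}\label{double}
Suppose that $V(\lambda)$ is simple.
\begin{enumerate}
\item[(i)] In III with $|\kappa|\ge3$, if $\lambda$ begins with $[\oo]\up bb$ and (M9) takes it to $\lambda'$, then $V(\lambda')$ is simple.
\item[(ii)] In II with $|\kappa|\ge2$, if $\lambda$ begins with $|\up b$, then $b=\up$, and (N4) takes $\lambda$ to a $\lambda'$ with $V(\lambda')$ simple.
\end{enumerate}
\end{Lem}

\begin{proof}
By Lemma \ref{origin}, $P=\Theta_0L(\lambda)=T_{\bar c}L(\sigma)$ embeds in $\OO$. Let $T_d$ be the first factor of the second move, so $d=\frac32$ in III and $d=1$ in II. There is one path for $T_dT_{\bar c}$ from $\sigma$; call its end $\nu$. We claim that $T_dP=L(\nu)$.

For $b=\up$ the path only adds boxes, and the claim is clear. For $b=\dn$ it only removes boxes. By adjunction it then suffices to embed $L(\sigma)$ in $Q=T_cT_{\bar d}L(\nu)$, which has a non-zero submodule of type $\sigma$.

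In II, on the whole line, $\sigma=\up\oo\xx\dn$ and $\nu=\up\dn\oo\xx$. There is only one path for $Q$, so $Q=L(\sigma)$. In III, $\sigma=[\xx]\oo\dn\dn$, and there is one other path, ending at $\sigma'=[\xx]\oo\up\dn$. Lemma \ref{rule}(iii), applied with $T_{1/2}T_{-3/2}$, shows that $L(\sigma')$ does not occur in a module of type $\sigma$. So $L(\sigma)\subset Q$, and the claim follows.

By Lemma \ref{intertw}, the second move sends $P$ to a module with a non-zero map to $\OO$. This module is zero or simple, which gives the assertions about $\lambda'$. In II with $b=\dn$ it is zero, because the last step starts from the pair $\up\dn$ in $\nu$. So this case cannot occur.
\end{proof}

\begin{Prop}\label{nec}
If $\lambda$ has a critical segment, then $V(\lambda)$ is not simple.
\end{Prop}

\begin{proof}
Assume that $V(\lambda)$ is simple. We apply moves as in \ref{apply}.

\emph{A critical chain $\up\oo^{2k+1}\dn$.} Move its left end to the right by (M1), until the chain is $\up\oo\dn$. In III the centres of these moves, and of (M3), lie in $C$, so they are not exceptional. The first step of (M3) gives $L(\oo\up\dn)$ and the second gives $0$, a contradiction. This settles cases I and IV.

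\emph{A critical special chain, in III.} Shrink it by (M1); the centres again lie in $C$. If we reach $[\oo]\dn$, then $\kappa\ne0$ and Lemma \ref{origin}(i) gives a contradiction. If we reach $[\oo]\oo\dn$, then $|\kappa|\ne1$. The first step of (M8) is non-zero and the second is zero, again a contradiction.

\emph{A critical chain with both ends $\dn$, in III.} Take the leftmost critical chain. By the above we may assume that it has this form. Move its right end to the left until it is $\dn\dn$, at positions $p,p+1$ with $p<|\kappa|$. Every chain to its left ends in $\up$, since it would otherwise be critical. No move within the positions $\le p+1$ is exceptional.

We now delete the chains to its left.
\begin{itemize}
\item Chains with ends $\dn,\up$ are deleted by (M1) and (M3).
\item A special chain is shrunk. If it becomes $[\oo]\oo\up$, it is deleted by (M8).
\item Then the first ordinary chain is shrunk to $aa$ and moved to the left as far as possible. One of (M5), (M6), (M7), (M9) applies, the last by Lemma \ref{double}.
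\end{itemize}
If $a=\up$, then (M5) deletes the chain, (M6) turns it into $\dn\oo\up$, (M7) makes it special, and (M9) merges it with the special chain. So after finitely many rounds $aa$ is our chain $\dn\dn$.

In that situation the first step of (M5) gives $L(|\up\dn)$ and the second gives $0$. The moves (M6), (M7) and (M9) produce $|\up\oo\dn$, $[\oo]\dn$ and $[\oo]\oo\dn$. Each of these is critical, because $|\kappa|$ exceeds $\frac32$, $1$ and $2$ respectively. All of them have been excluded above.

\emph{Case II.} Take the leftmost $\dn$. By (N1), bring the first symbol $a$ to the first positive position.

Let $\delta$ be odd. If $a=\up$, then (N3) deletes it. If $a=\dn$, the whole line reads $\up\xx\dn$ or $\up\oo\dn$ around $0$. The first step of (N3) is then non-zero, and the second starts from $\up\dn$, a contradiction.

Let $\delta$ be even. Then $a=\up$ by Lemma \ref{origin}(i). Bring the next symbol $b$ to $\frac32$. By Lemma \ref{double}(ii), $b=\up$ and both can be deleted. In either parity, repetition reaches the chosen $\dn$ and gives a contradiction.
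\end{proof}

\subsection{Proof of Theorem (B)}

\begin{Par}
We work under the hypothesis of Theorem (B). A simple submodule of $V(\lambda)$ is some $L(\mu)=V(\mu)$ with $\mu$ admissible and $|\mu|\le|\lambda|$. It has the same core as $\lambda$, hence the same chains.

The arguments below use a number of moves that is bounded in terms of $\lambda$ and $\delta$. In II--IV we take the frame spanned by sufficiently many of the first even basis vectors. Then all labels that occur fit, and all edges that occur are safe. In I we keep the Iwasawa frame, and all moves take place to the right of the corner edge.
\end{Par}

\begin{Lem}\label{transport}
Let $V(\mu)\subset V(\lambda)$. Let $\Theta$ be a product of moves, possibly exceptional, which lead from $\mu$ to $\mu'$ through admissible labels by adding boxes. Then $\Theta V(\lambda)\ne0$. If $\Theta$ has just one path from $\lambda$, ending at $\lambda'$, then $V(\mu')\subset V(\lambda')$.
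\end{Lem}

\begin{proof}
Multiplication by entries of $\Lambda$ is a $G$-map $\bV\otimes\bV\otimes\OO\to\OO$. For a single move, $\Theta V(\mu)$ contains the copy of $S_{\mu'}\bW$ that lies in $\bW\otimes\bW\otimes S_\mu\bW$. Its image in $\OO$ is non-zero. Indeed, in the polynomials on generic, symmetric or skew-symmetric matrices, the ideal generated by the component $\mu$ contains every component $\mu'\supset\mu$ \cite{DEP,Ab,AD}.

Iterating, we find that the image of $\Theta V(\lambda)$ contains $V(\mu')$. If there is just one path, this image is $V(\lambda')$ by Lemmas \ref{filt} and \ref{basic}.
\end{proof}

\begin{Lem}\label{kill}
Let $\lambda$ be admissible, with $\up\dn$ next to the edge $c$, where $c\ge1$ in II--IV. Then $T_cV(\lambda)=0$.
\end{Lem}

\begin{proof}
Otherwise $T_cV(\lambda)$ is of type $\lambda-\square$. Since $T_cL(\lambda)=0$, its highest weight vector lies in $\bV\otimes N$, where $N$ is the radical of $V(\lambda)$. Write this vector as $\sum v_k\otimes f_k$, in a weight basis of $\bV$ in which $B$ is upper triangular. The last non-zero $f_k$ is a $B$-eigenfunction in $N$. Its weight differs from $\lambda-\square$ by a weight of $\bV$, and it is trivial on $B\cap K$.

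There are at most two such weights. One is $\lambda$, which is not a weight of $N$. The other, in II--IV, is obtained by removing the domino, or in II the pair of boxes, that contains $\square$. It has a different core, contrary to Lemma \ref{rule}(i).
\end{proof}

\begin{Prop}\label{flips}
If $V(\mu)\subset V(\lambda)$, then $\mu$ arises from $\lambda$ by flipping a set of chains whose right end is $\dn$.
\end{Prop}

\begin{proof}
By \ref{chains}, a chain of given position is determined by its right end. So we must show that a chain ending in $\dn$ for $\mu$ also ends in $\dn$ for $\lambda$.

We describe a procedure that deletes the rightmost $\dn$ of $\mu$ and changes nothing to its left. All its moves add boxes to $\mu$, so Lemma \ref{transport} applies to them. In case I we only treat symbols to the right of the corner edge, since the two diagrams agree to its left.

Suppose the rightmost $\dn$ is the left end of a chain in I, III or IV. Move it to the right by (M1), and delete the chain by (M3). There is just one path from $\lambda$, whichever way its chain is oriented.

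Suppose it is the right end of a chain. The next chain has both ends $\up$ in $\mu$. Shrink that chain by moving its right end, and move it to the left by (M1) and (M2) until $\mu$ shows $\dn\up\up$. At the same place $\lambda$ shows $abb$. Apply the functor of (M4). If $a=b$, there is no path. If $ab=\up\dn$, Lemma \ref{kill} applies. Both contradict $\Theta V(\lambda)\ne0$. So $\lambda$ also shows $\dn\up\up$, and (M4) applies to both diagrams. In case II the same argument works with (N1) and (N2).

Repeating the procedure, we reach any given right end $\dn$ of $\mu$, and find $\dn$ there in $\lambda$.
\end{proof}

\begin{Prop}\label{corner}
In case II or III, let $V(\mu)\subset V(\lambda)$ with $|\mu|\le|\lambda|$. Let $r',s'\ge0$ satisfy $r'-s'=r-s$, with $s'$ even in III. If the box $(r'+1,s'+1)$ belongs to $\lambda$, then it belongs to $\mu$.
\end{Prop}

\begin{proof}
Put $\pi=\hf(1+\Lambda)$. Let $\mathcal I$ be the ideal generated by $\str\pi-(r-s)$ and the entries of $\pi^2-\pi$. We claim that a polynomial $f$ in $\pi$ of degree $d<r$ that vanishes on $G/K$ lies in $\mathcal I$. We treat III. For II, replace $v_i^2$ below by $v_i\otimes u_i$ with $u_i\in V^*$, and $(v_i,v_j)$ by $\langle u_i,v_j\rangle$.

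Let $w_1,\dots,w_d$ be the first basis vectors of $W$. Along the Cartan torus, $\pi=\hf\sum t_i^2w_i^2$ plus terms of lower degree in the $t_i$. Let $\tilde f$ be the polarisation of the top degree part of $f$. Then
\[
F(v_1,\dots,v_d)=\tilde f(v_1^2,\dots,v_d^2)
\]
vanishes on the $G$-orbit of $(w_1,\dots,w_d)$.

Consider $q_{ij}=(v_i,v_j)$ in $A=\C[V^d]$. Since $\dim V_{\bar0}>2d$, their reductions cut out an irreducible complete intersection in $V_{\bar0}^d$, in which linearly independent tuples are dense; see \cite{SSW}. The ring $A$ is finite and free over $\C[V_{\bar0}^d]$. Hence the $q_{ij}$ form a regular sequence on $A$, and $A/(q_{ij})$ is a Cohen--Macaulay module over the even part of $A$. It therefore embeds in its restriction to the open set of independent tuples. There the $q_{ij}$ define a smooth supervariety, which is the orbit above.

So $F\in(q_{ij})$. Under polarisation, $q_{ii}$ corresponds to $\str\pi$ and $q_{ij}$, $i\ne j$, to $\pi^2$. Thus the top degree part of $f$ lies in the ideal $(\str\pi,\pi^2)$. Subtracting an element of $\mathcal I$ lowers the degree, and the claim follows by induction.

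Now let $G/K'$ be the space of projections of rank $r'|s'$ in the same $V$. The ideal $\mathcal I$ vanishes on it. By the claim, the polynomial identities expressing $V(\mu)\subset V(\lambda)$ also hold on $G/K'$. If $\lambda$ contains $(r'+1,s'+1)$, then $S_\lambda\C^{r'|s'}=0$, so the polynomials of type $\lambda$ vanish on $G/K'$. Then those of type $\mu$ vanish there too. So $\mu$ is not admissible for $(G,K')$, that is, it contains the box.
\end{proof}

\begin{proof}[Proof of Theorem (B)]
By Proposition \ref{flips}, $\mu$ arises by flipping chains that end in $\dn$. We show that each flipped chain is critical.

\emph{Case I.} Flipping a chain with both ends $\dn$ moves two elements from $S^+$ to $S^-$. Flipping a chain with unequal ends moves none in total. Both sets have fixed charge, so only chains with unequal ends are flipped.

\emph{Case II.} Flipping $\dn$ at $q$ removes one box of each content $c$ with $|c|<q$. The boxes in Proposition \ref{corner} are those of content $\kappa$. Hence $q<|\kappa|$.

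\emph{Case III.} Let $d_z$ be the number of dominoes centred at $z$ in $\lambda$, minus that number for $\mu$. Then
\[
\sum_{p\in S(\lambda)}t^p-\sum_{p\in S(\mu)}t^p=(t-t^{-1})\sum_zd_zt^z .
\]
A flipped chain $[p,q]$ contributes $t^q-t^{-q}\pm(t^p-t^{-p})$ to the left side, with $+$ if $p$ carries $\dn$. After division by $t-t^{-1}$ the coefficients are non-negative, and that of $t^z$ is positive exactly when $|z|\in C$. The boxes in Proposition \ref{corner} are the first boxes of the dominoes centred at $\kappa$. So $d_\kappa\le0$, and $|\kappa|\notin C$ for each flipped chain.

\emph{Case IV.} Suppose that a chain with equal ends, or the special chain, is flipped. Delete all symbols $\dn$ of $\mu$ by the procedure of Proposition \ref{flips}. It only deletes chains with unequal ends and merges chains on which $\lambda$ and $\mu$ agree. So afterwards $\lambda\ne\mu$ still, and all ordinary chains have equal ends.

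Consider the last chain on which $\lambda$ and $\mu$ differ. As long as it is not the special chain, we proceed as follows, preparing each move by (M1) and (M2).
\begin{itemize}
\item If there is no special chain, apply (M7), which makes the first chain special.
\item If the special chain shrinks to $[\oo]\oo a$, delete it by (M8).
\item If it shrinks to $[\oo]a$, merge it with the next chain by (M9).
\end{itemize}
These moves add boxes to $\mu$ and have one path from $\lambda$, so Lemma \ref{transport} applies. They keep the right end of the chosen chain.

Eventually $\lambda=[\oo]\oo^{q-1}\dn R$ and $\mu=[\oo]\oo^{q-1}\up R$, with a common tail $R$. The functor $T_{-1/2}T_{-3/2}\cdots T_{1/2-q}$ has one path from each, ending at $[\xx]\oo^qR$. In case IV it kills neither simple module, by Lemma \ref{rule}(ii). This contradicts Lemma \ref{rule}(iii).
\end{proof}

\subsection{Proof of Theorem (A)}

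By Lemma \ref{basic} and Proposition \ref{nec}, it remains to show that $V(\lambda)$ is simple if $\lambda$ has no critical segment.

In case I, twisting by $\Ber^2$ inserts $\up\up$ at the corner edge, and so creates no critical segment. By Theorem (B), every simple submodule of the twisted $V(\lambda)$ has the highest weight of $V(\lambda)$. So $V(\lambda)$ is simple.

In the other cases we use the following theorem \cite{HW,GH}; see also \cite{GHSS}. \emph{Let $L$ be a simple finite-dimensional module over a general linear or special orthosymplectic supergroup, and let $\xi$ be an odd element with $[\xi,\xi]=0$. Then $\ker\xi/\operatorname{im}\xi$ on $L$ is a semisimple module over $\ker\operatorname{ad}\xi/\operatorname{im}\operatorname{ad}\xi$.}

Enlarge $V$ to $\tilde V=V\oplus V'$ by adding $\C^{2j|2j}$ to each of $V_1,V_2$, or to each of $V_\pm$. This changes neither $\delta$, nor $\kappa$, nor the diagram of $\lambda$. For large $j$, Theorem (B) shows that the module $\tilde V(\lambda)$ of the enlarged pair is simple.

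Choose an odd $\xi\in\tilde{\ger k}$ of square zero which kills $V$ and is acyclic on $V'$. Then $\ker\operatorname{ad}\xi/\operatorname{im}\operatorname{ad}\xi=\ger g$. The vector field $\xi$ vanishes along $G/K\subset\tilde G/\tilde K$. So restriction of functions induces a $\ger g$-map from $\ker\xi/\operatorname{im}\xi$ on $\tilde V(\lambda)$ to $\OO$. The polynomials $S_\lambda\bW$ for the original frame lie in $\tilde V(\lambda)$ and are killed by $\xi$. Hence the image contains $V(\lambda)$. Thus $V(\lambda)$ is semisimple and of type $\lambda$, so it is simple. \qed

\section{Examples}

\subsection{Scope of the theory}

\begin{Par}
In case II with $|\kappa|\le\hf$ there are no critical segments, so every $V(\lambda)$ is simple. This includes the complexification of Efetov's space of the unitary class, for any number of replicas.
\end{Par}

\begin{Par}
In case III with $r|s=1|0$, let $\lambda=(k)$ with $k$ even. There is a critical chain exactly when $\delta$ is even and $2-\frac\delta2\le k\le2-\delta$. This recovers the known range in which spherical harmonics on a supersphere are reducible.

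In case III with $\delta=1$, the diagram of $\lambda=(2,2)$ begins with $|\dn\dn$. So $L(\lambda)$ is spherical exactly when $\sdim V_1\in\{0,1\}$.
\end{Par}

\begin{Par}
We have not treated the exceptional, queer or periplectic pairs. In case III, $K$ is the full fixed-point group. Modules containing a $\ger k$-fixed vector on which the component group of $K$ acts non-trivially are not covered.
\end{Par}

\subsection{A counterexample: $\ger g=\ger{gl}(4|4)$, $\ger k=\ger{gl}(2|0)\times\ger{gl}(2|4)$}

Sherman \cite[Conjecture 1.2]{Sh} considers weights $\lambda$ for which $V(\lambda)$ is a highest weight module for every base of the restricted root system. For a non-isotropic simple root $\beta$ he puts $m(\beta)=-\hf\sdim\ger g_\beta-\sdim\ger g_{2\beta}$. He conjectures that $V(\lambda)$ is simple if and only if, for every base and every such $\beta$ with $m(\beta)\in\mathbb Z_{\ge0}$, the highest weight satisfies
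\[
\hf\lambda(h_\beta)\notin\{m(\beta)+1,\dots,2m(\beta)\}.
\]

For the pair in the title, the restricted root system is $BC_2$, and all bases are conjugate under the Weyl group. The simple roots are $\varepsilon_1-\varepsilon_2$, with $m=-1$, and $\varepsilon_2$, with $m=3$. The partition $\lambda=(1)$ has highest weight $2\varepsilon_1$, which is orthogonal to $\varepsilon_2$. So the conjectured condition holds.

However, $\delta=0$ and $\kappa=-2$, and the diagram has $\dn$ at $\hf$. By Theorem (A), $V(\lambda)$ is not simple. This can also be seen directly. The module $V(\lambda)$ consists of the functions $\str(Y\pi)$ with $Y\in\ger{sl}(4|4)$, and $Y=1$ gives the constant $2$. The obstruction belongs to the root $\varepsilon_1$, which is not simple and is not made so by passing to a conjugate base.

\end{document}
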